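\documentclass[reqno,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=3cm,top=2cm,bottom=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assA}{A\hspace{-3pt}}
\newtheorem{assH}{H\hspace{-3pt}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bg}{\bar{\gamma}}
\newcommand{\ts}{\theta_{\star}}
\newcommand{\Lt}{\mathtt{L}}
\newcommand{\Mt}{\mathtt{M}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\argmin}{\operatorname*{arg\,min}}
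\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\hA}[1]{\textup{\textbf{A}\ref{#1}}}
\newcommand{\hH}[1]{\textup{\textbf{H}\ref{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short convergence proof for empirical Bayesian estimation\\ with proximal Langevin samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Bortoli, Durmus, Pereyra and Vidal stated almost sure convergence and non-asymptotic bounds for a stochastic approximation scheme driven by the proximal Langevin samplers MYULA and PULA. We give a short, self-contained proof of these results, under a weaker tail condition and with the same or smaller error terms. The proof rests on two observations. A reverse Poincar\'e inequality, integrated along rays against an exponential weight, solves the Poisson equation of the sampler. The bias is then read off from the defect of detailed balance, which is controlled by a second difference of the potential. We use no minorisation condition, invariant measure of the sampler, diffusion, entropy bound or general theorem on stochastic approximation. Two corrections to the original statements are needed, and we justify each by a counterexample.
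\end{abstract}

\section{Introduction}
\label{sec:intro}

In Bayesian imaging, an unknown $x\in\R^d$ is recovered from data $y$ through a posterior density $p(x|y,\theta)\propto\exp\{-f_y(x)-\theta^\top\psi(x)\}$. The data term $f_y$ is smooth and convex, while the regulariser $\psi$ is convex and usually not differentiable. The empirical Bayesian method of \cite{partI} selects $\theta$ by minimising $f(\theta)=-\log p(y|\theta)$. Since $\nabla f(\theta)$ is the difference between the posterior and prior means of $\psi$, it can be estimated with two Markov chains and used in a projected gradient iteration. The chains are generated by the Moreau--Yosida Unadjusted Langevin Algorithm (MYULA) \cite{myula} or by the Proximal Unadjusted Langevin Algorithm (PULA) \cite{dmm}. Both are biased, and both slow down when their stepsize $\gamma$ is reduced to remove the bias.

The main results of De Bortoli, Durmus, Pereyra and Vidal \cite[Theorems 6 and 7]{partII} describe how to balance these two effects. They give almost sure convergence to a minimiser of $f$ and a bound on the expected suboptimality, for growing and for fixed batch sizes. (We follow the numbering of the arXiv version.) Their proof, which is the only one we know of, goes through thirty intermediate statements and imports three substantial results: the ergodicity bounds of \cite{dbd}, the entropy bound of \cite{dmm}, and the stochastic approximation theorems of \cite{soul}. The bias is handled by comparing the invariant measures of several samplers through Girsanov's theorem and a weighted Pinsker inequality.

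In this paper we give a direct proof. It treats both samplers and both tail regimes of \cite{partII} at once, and it uses only the textbook facts listed in Section~\ref{sec:notation}. Let $\K$ be the kernel of the sampler and $\pi\propto\rme^{-F}$ its target. There are two main steps.
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item A step of $\K$ is a non-expansive map followed by Gaussian noise, so that $2n\gamma|\nabla\K^nh|^2\leq\K^n(h^2)$. An exponential weight is reproduced, up to a constant, by integration along rays. Hence $\K^n$ has norm $O((n\gamma)^{-1/2})$ on a weighted space of functions modulo constants, and is a contraction for $n$ of order $1/\gamma$. This solves the Poisson equation, with a Lipschitz estimate.
\item The bias equals $\pi(\K v-v)$, where $v$ is the Poisson solution, and it would vanish under detailed balance. By convexity, the logarithmic defect of detailed balance is at most a second difference of $F$, up to $O(\gamma)$. One summation by parts shows that its mean is $O(\gamma)$, although $F$ is not smooth.
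\end{enumerate}

As printed, the theorems of \cite{partII} fail in two situations. First, PULA with smoothing parameter $\kappa\gamma$ approximates the wrong distribution unless $\kappa=1$. Second, fixed batch sizes require some regularity in $\theta$ of the integrand in the gradient formula. Proposition~\ref{prop:counter} gives a counterexample in each situation. We therefore take $\kappa=1$ for PULA and, for fixed batch sizes only, add a Lipschitz condition of the kind used in \cite{afm}. Neither change affects the three algorithms of \cite{partI}. In every other respect our statements contain those of \cite{partII}, see Remark~\ref{rem:compare}.

Several ingredients are known. The use of the Poisson equation in stochastic approximation goes back to \cite{bmp}; our last step follows \cite{afm,soul} and ends with the Robbins--Siegmund argument \cite{rs}. The moment bound is obtained as in \cite{dm,partII}. The inequality in (i) is a discrete form of the reverse local Poincar\'e inequality \cite[Section 4.7]{bgl}. Related regularisation estimates for Langevin chains appear in \cite{at,ac}, and the principle that convexity upgrades weak concentration to a spectral gap is due to Milman \cite{milman}. The log-ratio in (ii) is the one in the Metropolis adjustment; it is used to compare adjusted and unadjusted chains in \cite{brve}, and is estimated for non-smooth targets in \cite{lt}. Poisson equations are a classical tool for discretisation bias \cite{mst}. They have recently given Wasserstein bias bounds of higher order than ours, for the smooth Langevin algorithm \cite{pw} and for MYULA \cite{xz1,xz2}. Those bounds assume strong convexity and do not control the merely measurable integrands allowed here. Stochastic approximation with biased samplers is studied in other settings in \cite{gkdg,tcp}. We have not found the arguments (i) and (ii) in this form in the literature.

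Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:scheme} describes the scheme. The results are stated in Section~\ref{sec:analysis} and proved in Section~\ref{sec:proofs}.

\section{Notations and conventions}
\label{sec:notation}

We write $\norm{\cdot}$ for the Euclidean norm, $\phi(x)=(1+\norm{x}^2)^{1/2}$ and $t_+=\max(t,0)$. The vector $Z$ is standard Gaussian in $\R^d$. All functions are Borel, jointly in $(\theta,x)$ when they depend on $\theta$. For a locally Lipschitz $h$, we set $|\nabla h|(x)=\limsup_{y\to x}|h(y)-h(x)|/\norm{y-x}$. Vector-valued functions are treated coordinatewise. We use the following classical facts.

If $V$ is convex with $\Lt$-Lipschitz gradient, then $\mathrm{Id}-\gamma\nabla V$ is $1$-Lipschitz for $0\leq\gamma\Lt\leq2$, and for any $q,y\in\R^d$ \cite[Theorem 2.1.5]{nesterov}
\begin{equation}
\label{eq:smooth}
\norm{\nabla V(y)-\nabla V(q)}^2/(2\Lt)\leq V(y)-V(q)-\ps{\nabla V(q)}{y-q}\leq\Lt\norm{y-q}^2/2 .
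\end{equation}
For $U:\R^d\to\R$ convex and $\lambda>0$, let $U^\lambda(x)$ be the minimum of $U+\norm{\cdot-x}^2/(2\lambda)$. The minimiser $p=\prox_U^\lambda(x)$ is characterised by $(x-p)/\lambda\in\partial U(p)$. The map $\prox_U^\lambda$ is $1$-Lipschitz, and $U^\lambda$ is convex with $\lambda^{-1}$-Lipschitz gradient $(\mathrm{Id}-\prox_U^\lambda)/\lambda$ \cite[Chapters 12 and 16]{bc}.

If $h$ is $1$-Lipschitz, $\upsilon\in\R^d$ and $a,\sigma>0$, then Gaussian concentration \cite[Proposition 5.4.1]{bgl} reads
\begin{equation}
\label{eq:conc}
\E[\rme^{ah(\upsilon+\sigma Z)}]\leq\exp\{a\E[h(\upsilon+\sigma Z)]+a^2\sigma^2/2\} .
\end{equation}
If $h$ has at most exponential growth, then $G(\upsilon,\sigma)=\E[h(\upsilon+\sigma Z)]$ is smooth for $\sigma>0$. Differentiating the Gaussian density gives, for any constant $c$,
\begin{equation}
\label{eq:gauss}
\sigma\nabla_\upsilon G=\E[\{h(\upsilon+\sigma Z)-c\}Z] ,\qquad
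\sigma\partial_\sigma G=\E[\{h(\upsilon+\sigma Z)-c\}(\norm{Z}^2-d)] .
\end{equation}

\section{The stochastic approximation proximal gradient scheme}
\label{sec:scheme}

\subsection{Problem statement}

The aim is to minimise a function $f$ over $\Theta\subset\R^{d_\Theta}$ under the following assumptions.

\begin{assA}\label{A:compact}
$\Theta$ is non-empty, convex and compact.
\end{assA}

\begin{assA}\label{A:smooth}
$f$ is continuously differentiable near $\Theta$. On $\Theta$ it is convex and its gradient is $L_f$-Lipschitz.
\end{assA}

\begin{assA}\label{A:grad}
For any $\theta\in\Theta$, $\nabla f(\theta)=\pi_\theta(H_\theta)+\bar\pi_\theta(\bar H_\theta)$, where $\pi_\theta,\bar\pi_\theta$ are probability measures on $\R^d$ and $H_\theta,\bar H_\theta:\R^d\to\R^{d_\Theta}$.
\end{assA}

Fix $\theta_0\in\Theta$, $X_0^0,\bar X_0^0\in\R^d$, positive stepsizes $(\delta_n)_{n\in\N}$, $(\gamma_n)_{n\in\N}$ and batch sizes $(m_n)_{n\in\N}$. Let $\cF_{n-1}$ be the $\sigma$-field generated by the batches of index less than $n$. Given $\cF_{n-1}$, the batches $(X_k^n)_{0\leq k\leq m_n}$ and $(\bar X_k^n)_{0\leq k\leq m_n}$ are Markov chains with kernels $\K_{\gamma_n,\theta_n}$ and $\bar\K_{\gamma_n,\theta_n}$. Then $X_0^{n+1}=X_{m_n}^n$, $\bar X_0^{n+1}=\bar X_{m_n}^n$ and
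\begin{equation}
\label{eq:algo}
\theta_{n+1}=\Pi_\Theta\Big[\theta_n-\frac{\delta_{n+1}}{m_n}\sum_{k=1}^{m_n}\{H_{\theta_n}(X_k^n)+\bar H_{\theta_n}(\bar X_k^n)\}\Big] ,
\end{equation}
where $\Pi_\Theta$ is the projection onto $\Theta$. From now on, \emph{every definition, assumption and estimate written for the first chain also applies to the barred one}.

\subsection{The MCMC kernels}

Let $\pi_\theta\propto\exp(-V_\theta-U_\theta)$, with $V_\theta$ smooth and $U_\theta$ convex, and fix $\kappa>0$. For $x\in\R^d$, let $p=\prox_{U_\theta}^{\kappa\gamma}(x)$. The measure $\K_{\gamma,\theta}(x,\cdot)$ is the law of $T_{\gamma,\theta}(x)+\sqrt{2\gamma}Z$, where
\[
\text{MYULA: }\ T_{\gamma,\theta}(x)=x-\gamma\nabla V_\theta(x)-\gamma\nabla U_\theta^{\kappa\gamma}(x) ,\qquad
\text{PULA: }\ T_{\gamma,\theta}(x)=p-\gamma\nabla V_\theta(p) .
\]
Since $\prox_U^{\kappa\gamma}=\prox_{\kappa U}^{\gamma}$, PULA with parameter $\kappa$ is exactly PULA with parameter $1$ for the potential $V_\theta+\kappa U_\theta$. We therefore take $\kappa=1$ for PULA; other values are covered by replacing $U_\theta$ with $\kappa U_\theta$ in the target. The two samplers then have a common form,
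\begin{equation}
\label{eq:common}
T_{\gamma,\theta}(x)=x-\gamma b(x) ,\qquad b(x)=\nabla V_\theta(q)+s ,\qquad s=(x-p)/(\kappa\gamma)\in\partial U_\theta(p) ,
\end{equation}
with $q=x$ for MYULA and $q=p$ for PULA.

\section{Analysis of the convergence properties}
\label{sec:analysis}

\subsection{The Poisson equation for MYULA and PULA}

\begin{assH}\label{H:reg}
For any $\theta\in\Theta$, $\pi_\theta\propto\rme^{-F_\theta}$ with $F_\theta=V_\theta+U_\theta$, where $V_\theta,U_\theta:\R^d\to[0,+\infty)$ are convex. There exist $\Lt,\Mt>0$ such that every $\nabla V_\theta$ is $\Lt$-Lipschitz and every $U_\theta$ is $\Mt$-Lipschitz. Moreover, $\sup_{\theta\in\Theta}\{F_\theta(0)+\norm{\nabla V_\theta(0)}\}<+\infty$.
\end{assH}

\begin{assH}\label{H:tail}
There exist $\eta>0$ and $\mathtt{c}\geq0$ such that, with $w=\exp(\eta\phi/8)$, for any $\theta\in\Theta$ and $x\in\R^d$,
\[
F_\theta(x)\geq\eta\norm{x}-\mathtt{c} ,\qquad\norm{H_\theta(x)}\leq\mathtt{c}\,w(x) .
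\]
\end{assH}

Throughout, $\gamma\in(0,\bg]$, where
\begin{equation}
\label{eq:step}
\bg\Lt<1 ,\qquad\bg\Lt+1/\kappa\leq2 .
\end{equation}
For $r\in\{1,2\}$ we use the seminorms
\[
[h]_r=\sup_{x\in\R^d}|h(x)-h(0)|/w^r(x) ,\qquad[h]'_r=\sup_{x\in\R^d}|\nabla h|(x)/w^r(x) .
\]
The next two assumptions are needed only for fixed batch sizes.

\begin{assH}\label{H:theta}
There exists $\Mt_\Theta$ such that for any $\theta,\theta'\in\Theta$, $x\in\R^d$ and $\lambda\in(0,\kappa\bg]$,
\[
\norm{\nabla V_\theta(x)-\nabla V_{\theta'}(x)}+\norm{\nabla U^\lambda_\theta(x)-\nabla U^\lambda_{\theta'}(x)}\leq\Mt_\Theta\norm{\theta-\theta'}\phi(x) .
\]
\end{assH}

\begin{assH}\label{H:lip}
There exists $\Mt_H$ such that $[H_\theta-H_{\theta'}]_2\leq\Mt_H\norm{\theta-\theta'}$ for any $\theta,\theta'\in\Theta$.
\end{assH}

Assumption \hH{H:lip} is the one absent from \cite{partII}. It holds with $\Mt_H=0$ for the algorithms of \cite{partI}, where $H_\theta-H_\theta(0)$ and $\bar H_\theta-\bar H_\theta(0)$ do not depend on $\theta$.

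The letter $C$ denotes a finite constant that may change from line to line. It may depend on the model, $\kappa$, $\bg$, the starting point, $\delta_0$ and the supremum in case \ref{case:fixed} below. It never depends on $\gamma$, $\theta$, the space variables, the time indices or the sequences $(\gamma_n)$ and $(m_n)$.

\begin{theorem}
\label{thm:poisson}
Assume \hH{H:reg}, \hH{H:tail} and \eqref{eq:step}. For any $\gamma\in(0,\bg]$ and $\theta\in\Theta$, there exist a function $g_{\gamma,\theta}:\R^d\to\R^{d_\Theta}$ and a vector $\beta_{\gamma,\theta}$ such that $v_{\gamma,\theta}=H_\theta+g_{\gamma,\theta}$ satisfies
\begin{equation}
\label{eq:poisson}
\K_{\gamma,\theta}v_{\gamma,\theta}=g_{\gamma,\theta}+\pi_\theta(H_\theta)+\beta_{\gamma,\theta} ,
\end{equation}
and the following bounds hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=1cm]
\item\label{it:size} $\norm{g_{\gamma,\theta}}\leq Cw/\gamma$ and $\int\norm{v_{\gamma,\theta}(y)-\K_{\gamma,\theta}v_{\gamma,\theta}(x)}^2\,\K_{\gamma,\theta}(x,\rmd y)\leq Cw^4(x)/\gamma$.
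\item\label{it:bias} $\norm{\beta_{\gamma,\theta}}\leq C\gamma^{1/2}$.
\item\label{it:pert} If \hH{H:theta} and \hH{H:lip} also hold, then for any $\gamma'\in(0,\gamma]$ and $\theta'\in\Theta$,
\[
\norm{g_{\gamma,\theta}-g_{\gamma',\theta'}}\leq C\{\gamma^{-1}\norm{\theta-\theta'}+(\gamma')^{-5/2}(\gamma-\gamma')\}w^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof_poisson}.
\end{proof}

\subsection{Main results}

Let $(\delta_n)$ and $(\gamma_n)$ be non-increasing, with $\delta_0L_f<1$ and $\gamma_0\leq\bg$. We consider two cases, each with its own error sequence.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=1cm]
\item\label{case:general} The batch sizes are arbitrary. We set $E_0=1$ and
\[
a_n=\delta_{n+1}\gamma_n^{1/2}+\delta_{n+1}/(m_n\gamma_n) .
\]
\item\label{case:fixed} $m_n=m_0$ for all $n$, $\sup_n|\delta_{n+1}-\delta_n|\delta_n^{-2}<+\infty$, and \hH{H:theta} and \hH{H:lip} hold. We set $E_0=1+\delta_1/\gamma_0$ and
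\[
a_n=\delta_{n+1}\gamma_n^{1/2}+\delta_{n+1}^2/\gamma_n+\delta_{n+1}\gamma_{n+1}^{-5/2}(\gamma_n-\gamma_{n+1}) .
\]
\end{enumerate}

\begin{theorem}
\label{thm:as}
Assume \hA{A:compact}--\hA{A:grad}, \hH{H:reg}, \hH{H:tail}, \eqref{eq:step} and either \ref{case:general} or \ref{case:fixed}. Suppose that $\sum_n\delta_n=+\infty$ and $\sum_na_n<+\infty$, and in case \ref{case:fixed} that $\sum_n\delta_{n+1}^2\gamma_n^{-2}<+\infty$. Then, almost surely, $(\theta_n)_{n\in\N}$ converges to a point of $\argmin_\Theta f$, and there exists $\Xi<+\infty$ such that for any $n\geq1$,
\[
\Big\{\sum_{k=1}^n\delta_kf(\theta_k)\Big/\sum_{k=1}^n\delta_k\Big\}-\min_\Theta f\leq\Xi\Big/\sum_{k=1}^n\delta_k .
\]
\end{theorem}

\begin{theorem}
\label{thm:mean}
Assume \hA{A:compact}--\hA{A:grad}, \hH{H:reg}, \hH{H:tail}, \eqref{eq:step} and either \ref{case:general} or \ref{case:fixed}. Then for any $n\geq1$,
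\[
\E\Big[\Big\{\sum_{k=1}^n\delta_kf(\theta_k)\Big/\sum_{k=1}^n\delta_k\Big\}-\min_\Theta f\Big]\leq C\Big\{E_0+\sum_{k=0}^{n-1}a_k\Big\}\Big/\sum_{k=1}^n\delta_k .
\]
\end{theorem}

\begin{proof}
Both theorems are proved in Section~\ref{sec:proof_main}.
\end{proof}

\begin{remark}
\label{rem:compare}
The hypotheses of \cite[Theorems 6 and 7]{partII} imply ours, apart from \hH{H:lip} and the choice $\kappa=1$ for PULA. Their \textup{H1} gives \hH{H:reg}, their \textup{H4} gives \hH{H:theta}, and their bounds on $\bg$ give \eqref{eq:step}. In their case \textup{(a)}, $V_\theta$ is uniformly strongly convex with bounded minimisers and $H_\theta$ grows polynomially, so \hH{H:tail} holds with any $\eta$. In their case \textup{(b)}, $U_\theta\geq\eta\norm{\cdot}-\mathtt{c}$ and $\norm{H_\theta}\leq C\rme^{\alpha\phi/4}$ with $\alpha<\eta/4$, so \hH{H:tail} holds again. Placing the growth condition on $V_\theta+U_\theta$ is a relaxation suggested in \cite[Section 4.1]{partII}.

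Our error terms are theirs with two improvements: $\delta_{k+1}^2/(m_k\gamma_k)^2$ is absent in case \ref{case:general}, and $\gamma_{k+1}^{-3}$ becomes $\gamma_{k+1}^{-5/2}$ in case \ref{case:fixed}. Since the two chains are estimated separately, the second may also use its own stepsizes $(\gamma_n')$, subject to the same conditions; the two error bounds then add.
\end{remark}

The two corrections cannot be dropped.

\begin{proposition}
\label{prop:counter}
In each of the following settings, there is an instance of \eqref{eq:algo} that satisfies all the hypotheses of \cite[Theorem 6]{partII} and for which $\lim_nf(\theta_n)>\min_\Theta f$ almost surely:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=1cm]
\item PULA with any given $\kappa>1/2$, $\kappa\neq1$;
\item MYULA or PULA with $\kappa=1$ and $m_n=1$, when \hH{H:lip} is not assumed.
\end{enumerate}
\end{proposition}

\begin{proof}
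See Section~\ref{sec:proof_counter}.
\end{proof}

The error sums of \cite[Theorem 7]{partII} are bounded in these examples, so that theorem needs the same corrections.

\section{Proof of the main results}
\label{sec:proofs}

We assume \hH{H:reg}, \hH{H:tail} and \eqref{eq:step}, and drop the indices $\gamma,\theta$ when they are fixed. A prime indicates the parameters $\gamma',\theta'$. We often use that $w$ is convex, that $\phi\leq Cw$, and that $w(x+y)\leq w(x)\rme^{C\norm{y}}$. By \hH{H:reg},
\begin{equation}
\label{eq:growth}
\norm{x-q}\leq\norm{x-p}\leq C\gamma ,\quad\norm{b(x)}\leq C\phi(x) ,\quad|F(y)-F(x)|\leq C\{\phi(x)+\phi(y)\}\norm{y-x} .
\end{equation}

\subsection{Technical lemmas}

The first lemma is the only place where the two samplers are distinguished.

\begin{lemma}
\label{lem:T}
The map $T$ is $1$-Lipschitz, and for any $x,y\in\R^d$,
\begin{align}
F(y)&\geq F(x)+\ps{b(x)}{y-x}-C\gamma ,\label{eq:subgrad}\\
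\norm{T(x)}^2&\leq\norm{x}^2-2\gamma\eta\norm{x}+C\gamma .\label{eq:drift}
\end{align}
If \hH{H:theta} holds and $\gamma'\leq\gamma$, then
\begin{equation}
\label{eq:TT}
\norm{T(x)-T'(x)}\leq C\{\gamma'\norm{\theta-\theta'}+\gamma-\gamma'\}\phi(x) .
\end{equation}
\end{lemma}

\begin{proof}
For MYULA, $T$ is a gradient step for the convex function $V+U^{\kappa\gamma}$, and $\gamma\{\Lt+1/(\kappa\gamma)\}\leq2$. For PULA, $T$ is the composition of two $1$-Lipschitz maps. This proves the first claim.

Apply the lower bound of \eqref{eq:smooth} at $y$ and the upper bound at $x$, and use $U(y)\geq U(p)+\ps{s}{y-p}\geq U(x)+\ps{s}{y-x}-C\gamma$. This gives
\[
F(y)\geq F(x)+\ps{b(x)}{y-x}+\norm{\nabla V(y)-\nabla V(q)}^2/(2\Lt)-C\gamma ,
\]
hence \eqref{eq:subgrad}. Take $y=0$ and set $t=\norm{\nabla V(0)-\nabla V(q)}$. Since $\norm{b(x)}\leq t+C$,
\[
2\ps{b(x)}{x}-\gamma\norm{b(x)}^2\geq2F(x)-C+t^2/\Lt-\bg(t+C)^2\geq2\eta\norm{x}-C ,
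\]
where the last step uses $\bg\Lt<1$. This is \eqref{eq:drift}.

Finally, $p=\prox_{U_\theta}^{\kappa\gamma'}(p+\kappa\gamma's)$, and $p+\kappa\gamma's$ is within $\kappa\Mt(\gamma-\gamma')$ of $x$. With \hH{H:theta}, this bounds $\norm{p-p'}$, and so $\norm{q-q'}$, by the right-hand side of \eqref{eq:TT}. We conclude from \hH{H:reg}, \hH{H:theta} and
\[
T(x)-T'(x)=(p-p')/\kappa-(\gamma-\gamma')\nabla V_\theta(q)-\gamma'\{\nabla V_\theta(q)-\nabla V_{\theta'}(q')\} .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:moment}
For any $j\in\N$ and $r\in[0,4]$, $\K^jw^r\leq Cw^r$. Moreover, $\sup_{n,k}\E[w^4(X_k^n)]\leq C$.
\end{lemma}

\begin{proof}
By \eqref{eq:drift}, $\K\phi^2\leq\phi^2-2\gamma\eta\phi+C\gamma$, so $\K\phi\leq(\phi^2+\K\phi^2)/(2\phi)\leq\phi-\gamma\eta+C\gamma/\phi$. Then \eqref{eq:conc} with $a=\eta/2$ gives
\[
\K w^4\leq w^4\exp\{\gamma(C/\phi-\eta^2/4)\} .
\]
Let $\rho=\rme^{-\gamma\eta^2/8}$. The right-hand side is at most $\rho w^4$ outside a fixed ball, and at most $\rho w^4+C\gamma$ inside it. As $\gamma\leq C(1-\rho)$, we get $\K w^4\leq\rho w^4+(1-\rho)C_0$ for a constant $C_0$. By induction, the mean of $w^4$ along either chain never exceeds the maximum of $C_0$ and its initial value. Jensen's inequality gives the case $r<4$.
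\end{proof}

\begin{lemma}
\label{lem:grad}
Let $r\in\{1,2\}$ and $[h]_r<+\infty$. Then $\K^jh$ is locally Lipschitz for $j\geq1$, and
\[
\sum_{j\geq1}[\K^jh]'_r\leq C[h]_r/\gamma ,\qquad\sum_{j\geq0}[\K^jh]_r\leq C[h]_r/\gamma .
\]
\end{lemma}

\begin{proof}
We may assume $h(0)=0$. Let $h_j=\K^jh$. For $j\geq1$, $h_j$ is the composition of the smooth function $\upsilon\mapsto\E[h_{j-1}(\upsilon+\sqrt{2\gamma}Z)]$ with the $1$-Lipschitz map $T$. Therefore
\[
2\gamma|\nabla h_j|^2\leq\K(h_{j-1}^2)-h_j^2 ,\qquad|\nabla h_{j+1}|\leq\K|\nabla h_j| .
\]
The first bound is the Cauchy--Schwarz inequality in \eqref{eq:gauss}, applied in each direction with $c=h_j(x)$. It shows that $|\nabla h_j|$ grows at most exponentially, and the second bound follows by passing the difference quotients under the expectation. By Jensen's inequality, for $1\leq j\leq n$,
\[
2\gamma|\nabla h_n|^2\leq2\gamma\K^{n-j}(|\nabla h_j|^2)\leq\K^{n-j+1}(h_{j-1}^2)-\K^{n-j}(h_j^2) .
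\]
Summing over $j$ and using Lemma~\ref{lem:moment} gives $2n\gamma|\nabla h_n|^2\leq\K^n(h^2)\leq C[h]_r^2w^{2r}$.

The integral of $w^r$ along the segment from $0$ to $x$ is at most $Cw^r(x)$, because $w$ is exponential. Thus $[\,\cdot\,]_r\leq C[\,\cdot\,]'_r$ on locally Lipschitz functions, and
\[
[\K^nh]_r\leq C[\K^nh]'_r\leq C(n\gamma)^{-1/2}[h]_r .
\]
In particular, there is an integer $N\leq C/\gamma$ such that $[\K^Nh]_r\leq[h]_r/2$ for every $h$. Writing $j=iN+k$ with $1\leq k\leq N$, we obtain
\[
\sum_{j\geq1}[\K^jh]'_r\leq C[h]_r\sum_{i\geq0}2^{-i}\sum_{k=1}^N(k\gamma)^{-1/2}\leq C[h]_r/\gamma .
\]
The second bound follows from the first.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poisson}}
\label{sec:proof_poisson}

\paragraph{Construction and proof of \ref{it:size}.}
Set $g=\sum_{j\geq1}\{\K^jH-\K^jH(0)\}$ and $v=H+g$. By Lemma~\ref{lem:grad} the series converges, and its partial sums $g^{(n)}$ are bounded in norm by $Cw/\gamma$. Each function $\K(H+g^{(n)})-g^{(n+1)}$ is constant, so $\K v-g$ is constant by dominated convergence. This defines $\beta$ through \eqref{eq:poisson}. The first bound of Lemma~\ref{lem:grad} and $\norm{H}\leq Cw$ give, for any $x,y\in\R^d$,
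\begin{equation}
\label{eq:coarse}
\norm{v(y)-v(x)}\leq C(1+\norm{y-x}/\gamma)\max\{w(x),w(y)\} .
\end{equation}
Now let $y=T(x)+\sqrt{2\gamma}z$. Then $\norm{y-x}\leq C\gamma^{1/2}\phi(x)\phi(z)$ by \eqref{eq:growth}, and $w(y)\leq Cw(x)\rme^{C\norm{z}}$ by \eqref{eq:drift}. Hence
\begin{equation}
\label{eq:incr}
\norm{v(y)-v(x)}\leq C\gamma^{-1/2}w^2(x)\rme^{C\norm{z}} ,
\end{equation}
which implies the variance bound in \ref{it:size}.

\paragraph{Proof of \ref{it:bias}.}
Since $F\leq C$ on the unit ball, \hH{H:tail} shows that the density of $\pi$ is at most $Cw^{-8}$. Let $J(x,y)$ be the density of $\pi(\rmd x)\K(x,\rmd y)$. Integrating \eqref{eq:poisson} against $\pi$ gives
\[
\beta=\pi(\K v-v)=\iint\{v(y)-v(x)\}J(x,y)\,\rmd x\,\rmd y .
\]
The symmetric function $\min\{J(x,y),J(y,x)\}$ contributes zero to this integral. What remains of $J$ is $J(1-\rme^{-\ell})_+\leq J\ell_+$, where $\ell(x,y)=\log\{J(x,y)/J(y,x)\}$. Thus
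\begin{equation}
\label{eq:defect}
\norm{\beta}\leq\iint\norm{v(y)-v(x)}\,\ell_+(x,y)J(x,y)\,\rmd x\,\rmd y .
\end{equation}
With $\xi=y-x$, expanding the two Gaussian exponents gives
\[
\ell(x,y)=F(y)-F(x)-\tfrac12\ps{b(x)+b(y)}{\xi}+\tfrac{\gamma}{4}\{\norm{b(y)}^2-\norm{b(x)}^2\} .
\]
By \eqref{eq:subgrad},
\[
-\ps{b(x)}{\xi}\leq F(x-\xi)-F(x)+C\gamma ,\qquad-\ps{b(y)}{\xi}\leq F(x)-F(y)+C\gamma .
\]
Hence $\ell(x,y)\leq Q(x,\xi)/2+C\gamma\phi^2(y)$, where
\[
Q(x,\xi)=F(x+\xi)+F(x-\xi)-2F(x)\geq0 .
\]
Write $y=T(x)+\zeta$ with $\zeta=\sqrt{2\gamma}z$. Then $\norm{\xi-\zeta}\leq C\gamma\phi(x)$, so \eqref{eq:growth} yields
\begin{equation}
\label{eq:ell}
\ell_+(x,y)\leq Q(x,\zeta)/2+C\gamma\phi^2(x)\phi^2(z) .
\end{equation}
Let $\omega=w^{-6}$, which satisfies $|\omega(x+\zeta)-\omega(x)|\leq C\norm{\zeta}\rme^{C\norm{\zeta}}\omega(x)$. A translation of the integration variable and \eqref{eq:growth} give
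\begin{equation}
\label{eq:parts}
\int\omega(x)Q(x,\zeta)\,\rmd x=-\int\{\omega(x+\zeta)-\omega(x)\}\{F(x+\zeta)-F(x)\}\,\rmd x\leq C\gamma\rme^{C\norm{z}} .
\end{equation}
Under $J$, the variables $x$ and $z$ are independent, with laws $\pi$ and standard Gaussian. Inserting \eqref{eq:incr}, \eqref{eq:ell} and \eqref{eq:parts} in \eqref{eq:defect}, we conclude that
\[
\norm{\beta}\leq C\gamma^{-1/2}\,\E\Big[\rme^{C\norm{Z}}\int\omega(x)\{Q(x,\sqrt{2\gamma}Z)+\gamma\phi^2(x)\phi^2(Z)\}\,\rmd x\Big]\leq C\gamma^{1/2} .
\]

\paragraph{Proof of \ref{it:pert}.}
Let $(\upsilon,\sigma)$ lie on the segment from $(T'(x),\sqrt{2\gamma'})$ to $(T(x),\sqrt{2\gamma})$. Then $\sigma\geq\sqrt{2\gamma'}\geq\gamma'/C$ and $w(\upsilon)\leq Cw(x)$, so \eqref{eq:coarse} gives
\[
\norm{v'(\upsilon+\sigma z)-v'(\upsilon)}\leq C(\sigma/\gamma')w(x)\rme^{C\norm{z}} .
\]
By \eqref{eq:gauss} with $c=v'(\upsilon)$, the derivatives of $\E[v'(\upsilon+\sigma Z)]$ in $\upsilon$ and $\sigma$ are bounded by $Cw(x)/\gamma'$ on the segment. Together with \eqref{eq:TT} and $\sqrt{2\gamma}-\sqrt{2\gamma'}\leq(\gamma-\gamma')/\sqrt{\gamma'}$, this yields
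\[
\norm{(\K-\K')v'}\leq C\epsilon w^2 ,\qquad\epsilon=\norm{\theta-\theta'}+(\gamma')^{-3/2}(\gamma-\gamma') .
\]
Let $h=\K(H_\theta-H_{\theta'})+(\K-\K')v'$. By \hH{H:lip} and Lemma~\ref{lem:moment}, $[h]_2\leq C\epsilon$. By \eqref{eq:poisson}, $g-g'=\K(g-g')+h$ up to a constant. Iterating this identity gives
\[
[g-g']_2\leq[\K^n(g-g')]_2+\sum_{j<n}[\K^jh]_2 .
\]
By Lemma~\ref{lem:grad}, the first term tends to $0$ and the sum is at most $C\epsilon/\gamma$. Since $g(0)=g'(0)=0$, this proves \ref{it:pert}.\qed

\subsection{Proof of Theorems~\ref{thm:as} and \ref{thm:mean}}
\label{sec:proof_main}

Both theorems follow from one inequality.

\begin{lemma}
\label{lem:step}
Under the assumptions of Theorem~\ref{thm:mean}, for any $\ts\in\argmin_\Theta f$ and $n\in\N$,
\begin{equation}
\label{eq:onestep}
2\delta_{n+1}\{f(\theta_{n+1})-f(\ts)\}\leq\norm{\theta_n-\ts}^2-\norm{\theta_{n+1}-\ts}^2+D_n+A_n+B_n-B_{n+1} ,
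\end{equation}
where $(D_n)$ is an $(\cF_n)$-martingale difference sequence and $\E[D_n^2]+\E[|A_n|]\leq Ca_n$. In case \ref{case:general}, $B_n=0$. In case \ref{case:fixed}, $\E[B_n^2]\leq C\delta_{n+1}^2\gamma_n^{-2}$.
\end{lemma}

\begin{proof}
Let $\varepsilon_n=m_n^{-1}\sum_{k=1}^{m_n}H_{\theta_n}(X_k^n)-\pi_{\theta_n}(H_{\theta_n})$, $e_n=\varepsilon_n+\bar\varepsilon_n$ and $\delta=\delta_{n+1}$. The characterisation of the projection and \hA{A:smooth} give, respectively,
\begin{align*}
2\delta\ps{\nabla f(\theta_n)+e_n}{\theta_{n+1}-\ts}&\leq\norm{\theta_n-\ts}^2-\norm{\theta_{n+1}-\ts}^2-\norm{\theta_{n+1}-\theta_n}^2 ,\\
f(\theta_{n+1})-f(\ts)&\leq\ps{\nabla f(\theta_n)}{\theta_{n+1}-\ts}+L_f\norm{\theta_{n+1}-\theta_n}^2/2 .
\end{align*}
Also $-2\delta\ps{e_n}{\theta_{n+1}-\theta_n}\leq(1-\delta_0L_f)\norm{\theta_{n+1}-\theta_n}^2+C\delta^2\norm{e_n}^2$. With $u_n=2\delta_{n+1}(\ts-\theta_n)$, we get
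\[
2\delta\{f(\theta_{n+1})-f(\ts)\}\leq\norm{\theta_n-\ts}^2-\norm{\theta_{n+1}-\ts}^2+\ps{u_n}{e_n}+C\delta^2\norm{e_n}^2 .
\]
The vector $u_n$ is $\cF_{n-1}$-measurable and $\norm{u_n}\leq C\delta_{n+1}$. It suffices to treat the contribution of $\varepsilon_n$, since that of $\bar\varepsilon_n$ is handled in the same way and added to it.

Let the index $n$ stand for $(\gamma_n,\theta_n)$. By \eqref{eq:poisson}, $\varepsilon_n=\beta_n+\Delta_n+R_n$, where
\[
\Delta_n=\frac1{m_n}\sum_{k=1}^{m_n}\{v_n(X_k^n)-\K_nv_n(X_{k-1}^n)\} ,\qquad R_n=\frac{g_n(X_0^n)-g_n(X_0^{n+1})}{m_n} .
\]
Given $\cF_{n-1}$, the terms of $\Delta_n$ are centred and orthogonal. Theorem~\ref{thm:poisson} and Lemma~\ref{lem:moment} therefore give
\[
\norm{\beta_n}\leq C\gamma_n^{1/2} ,\qquad\E[\norm{\Delta_n}^2]\leq C/(m_n\gamma_n) ,\qquad\E[\norm{R_n}^2]\leq C/(m_n\gamma_n)^2 .
\]
Use these bounds if $m_n\gamma_n\geq1$, and the direct bound $\E[\norm{\varepsilon_n}^2]\leq C$ otherwise. In either event, $\E[\norm{\varepsilon_n}^2]\leq C\{\gamma_n+1/(m_n\gamma_n)\}$. We take $D_n=\ps{u_n}{\Delta_n}$ and put $\ps{u_n}{\beta_n}+C\delta_{n+1}^2\norm{\varepsilon_n}^2$ into $A_n$. The stated bounds hold for these terms. In case \ref{case:general}, $\ps{u_n}{R_n}$ also goes into $A_n$, and the proof is complete.

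In case \ref{case:fixed}, set $B_n=\ps{u_n}{g_n(X_0^n)}/m_0$, which satisfies the stated bound by Theorem~\ref{thm:poisson}-\ref{it:size}. Then
\[
m_0\{\ps{u_n}{R_n}-B_n+B_{n+1}\}=\ps{u_{n+1}-u_n}{g_n(X_0^{n+1})}+\ps{u_{n+1}}{(g_{n+1}-g_n)(X_0^{n+1})} .
\]
By \eqref{eq:algo} and Lemma~\ref{lem:moment}, $\E[\norm{\theta_{n+1}-\theta_n}^2]\leq C\delta_{n+1}^2$. Since $\delta_{n+1}-\delta_{n+2}\leq C\delta_{n+1}^2$, it follows that $\E[\norm{u_{n+1}-u_n}^2]\leq C\delta_{n+1}^4$. By Theorem~\ref{thm:poisson}-\ref{it:size} and \ref{it:pert}, Lemma~\ref{lem:moment} and the Cauchy--Schwarz inequality, the right-hand side has $\mathrm{L}^1$ norm at most
\[
C\{\delta_{n+1}^2/\gamma_n+\delta_{n+1}\gamma_{n+1}^{-5/2}(\gamma_n-\gamma_{n+1})\}\leq Ca_n .
\]
So $\ps{u_n}{R_n}-B_n+B_{n+1}$ goes into $A_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Sum \eqref{eq:onestep} over the indices $0,\dots,n-1$ and take expectations. Only the terms $B_0$ and $B_n$ of case \ref{case:fixed} remain to be bounded. We have $\E[|B_n|]\leq C\delta_{n+1}/\gamma_n$ and
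\[
\delta_{k+2}/\gamma_{k+1}-\delta_{k+1}/\gamma_k\leq\delta_{k+1}\gamma_{k+1}^{-2}(\gamma_k-\gamma_{k+1})\leq Ca_k .
\]
Hence $\E[|B_0|+|B_n|]\leq C(E_0+\sum_{k<n}a_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
The martingale $\sum_{k<n}D_k$ is bounded in $\mathrm{L}^2$, and $\sum_n\E[|A_n|+B_n^2]<+\infty$. So $S_n=\sum_{k<n}(D_k+A_k)+B_0-B_n$ converges almost surely. By \eqref{eq:onestep}, the sequence
\[
\norm{\theta_n-\ts}^2+2\sum_{k=1}^n\delta_k\{f(\theta_k)-f(\ts)\}-S_n
\]
is non-increasing, and it is almost surely bounded below. Hence, almost surely, $\Xi=\sum_{k\geq1}\delta_k\{f(\theta_k)-f(\ts)\}$ is finite and $\norm{\theta_n-\ts}$ converges. The first fact is the announced rate. The second holds simultaneously for all $\ts$ in a countable dense subset of $\argmin_\Theta f$, and therefore for all $\ts\in\argmin_\Theta f$. Since $\sum_n\delta_n=+\infty$ and $\Theta$ is compact, a subsequence of $(\theta_n)$ converges to a minimiser. The distance from $\theta_n$ to this minimiser converges, so it tends to $0$.
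\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}}
\label{sec:proof_counter}

In both examples $d=1$, $V_\theta(x)=x^2/2$ and $L_f=1$. The barred potentials equal the unbarred ones, and $\bar H_\theta=0$. The potentials do not depend on $\theta$ and $H_\theta$ grows at most linearly, so case (a) of \cite[Theorem 6]{partII} applies.

\paragraph{(a)} Let $\Theta=[-1,1]$, $f(\theta)=\theta^2/2$ and $U_\theta(x)=|x|$. Let $\mu(\kappa)$ be the mean of $|x|$ under the density proportional to $\rme^{-x^2/2-\kappa|x|}$. The derivative of $\mu$ is minus a variance, so $\mu$ is strictly decreasing. Take $H_\theta(x)=\theta+|x|-\mu(1)$, and any sequences satisfying condition (1) and the other stepsize conditions of \cite[Theorem 6]{partII}. The algorithm coincides with the one that uses PULA with parameter $1$ for the non-smooth part $\kappa|x|$ and the objective $\theta^2/2+\{\mu(\kappa)-\mu(1)\}\theta$. By Theorem~\ref{thm:as}, $\theta_n\to\Pi_\Theta[\mu(1)-\mu(\kappa)]\neq0$.

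\paragraph{(b)} The idea is to store the sign of the chain in one coordinate of $\theta$. Let $U_\theta=0$, $\Theta=[-1,1]^2$, $f(s,t)=t$, $\theta_0=0$ and $X_0^0=0$. The sequences $\delta_n=1/(n+\rme)$ and $\gamma_n=(n+1)^{-1/4}/2$ satisfy condition (2) and the other stepsize conditions of \cite[Theorem 6]{partII}. Since $\rme$ is transcendental, $1,\delta_1,\delta_2,\dots$ are linearly independent over $\mathbb{Q}$. We may thus define a Borel function $\chi$ by $\chi(\pm1)=\pm1$,
\[
\chi\Big(i+\sum_{k=j}^n\epsilon_k\delta_k\Big)=\epsilon_n\qquad\text{for }i\in\{-1,0,1\},\ 1\leq j\leq n,\ \epsilon_k\in\{-1,1\} ,
\]
and $\chi=0$ elsewhere. Set $H_{(s,t)}(x)=(-\sgn x,\,1-2\chi(s)\sgn x)$. It is bounded and its mean under $\pi_\theta$ is $(0,1)=\nabla f$.

Write $X_n=X_0^n$ and $\theta_n=(s_n,t_n)$. Then $s_{n+1}=\Pi_{[-1,1]}[s_n+\delta_{n+1}\sgn X_{n+1}]$, so that $\chi(s_n)=\sgn X_n$ almost surely for $n\geq1$. Let $I_n$ be the indicator of $\{X_nX_{n+1}<0\}$. For $n\geq1$,
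\[
t_{n+1}=\Pi_{[-1,1]}[t_n+\delta_{n+1}-4\delta_{n+1}I_n] .
\]
We have $X_{n+1}=(1-\gamma_n)X_n+\sqrt{2\gamma_n}Z_{n+1}$, with independent standard Gaussian $Z_n$. By induction, $X_n$ is centred Gaussian with variance at least $1$ for $n\geq1$. Hence $\E[I_n]\leq C\gamma_n^{1/2}$, and $\sum_n\delta_{n+1}I_n<+\infty$ almost surely. A second induction gives, for $n>j\geq1$,
\[
1-t_n\leq\Big(2-\sum_{k=j}^{n-1}\delta_{k+1}\Big)_++4\sum_{k\geq j}\delta_{k+1}I_k .
\]
Letting $n$ and then $j$ tend to infinity shows that $f(\theta_n)=t_n\to1$, whereas $\min_\Theta f=-1$.\qed

\end{document}
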